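\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hm}{{\mathcal H}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\en}{{\mathbf e}}
\newcommand{\jac}{{\mathbf j}}
\newcommand{\ar}{{\mathbf a}}
\newcommand{\ma}{{\mathbf m}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\trace}{\operatorname{tr}}
\DeclareMathOperator{\MOD}{mod}

\begin{document}

\title[Uniformization of metric surfaces]{Uniformization of metric surfaces: the optimal hypothesis and the reverse modulus inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

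\begin{abstract}
We characterize the metric surfaces that admit a weakly quasiconformal Sobolev parametrization by a Riemannian surface. The condition involves only distances between opposite sides of quadrilaterals and allows infinite Hausdorff $2$-measure. For an arbitrary Radon measure, a weakly quasiconformal parametrization exists if and only if the lower bound in Rajala's reciprocality condition holds. On surfaces of locally finite Hausdorff $2$-measure, the parametrization can be chosen to satisfy the reverse modulus inequality on any prescribed condenser. All constants are optimal. As applications, we solve a problem of Ntalampekos on points of positive modulus and show that uniqueness of the parametrization characterizes reciprocal surfaces.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and statement of main results}
The uniformization problem asks which metric surfaces can be parametrized by smooth ones with controlled distortion. Bonk and Kleiner \cite{BK02} solved it for quasisymmetric maps and Ahlfors $2$-regular spheres. Rajala \cite{Raj17} solved it for quasiconformal homeomorphisms and planes of locally finite Hausdorff $2$-measure $\hm^2$. This paper concerns the one-sided version of the problem; see \cite{Nta25} for a survey.

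A \emph{metric surface} $X$ is a metric space homeomorphic to a connected $2$-manifold, which may have boundary and need not be compact or orientable. A \emph{parametrization} of $X$ is a proper map $u\colon M\to X$ from a Riemannian surface that is a uniform limit of homeomorphisms. Such a map is continuous, surjective and monotone, that is, its fibres are connected. For a Borel measure $\mu$ on $X$, let $\MOD_\mu$ be the $2$-modulus with respect to $\mu$. We call $u$ \emph{weakly $K$-quasiconformal with respect to $\mu$} if
\begin{equation}\label{eq:wqc}
 \MOD(\Gamma)\leq K\cdot\MOD_\mu(u\circ\Gamma)
\end{equation}
for all curve families $\Gamma$ in $M$. If no measure is named, it is $\hm^2$.

Weakly quasiconformal parametrizations of discs in locally geodesic surfaces of locally finite $\hm^2$-measure were found by Meier and Wenger \cite{MW21} and by Ntalampekos and Romney \cite{NR21}. Meier \cite[Theorem~1.1]{Mei22} obtained them, with $K=\frac4\pi$, for compact orientable locally geodesic surfaces of finite measure with non-empty rectifiable boundary. The most general result so far is \cite[Theorem~1.3]{NR22}, which assumes only that $\hm^2$ is locally finite; see \cite{MVW25} for a variational approach in the compact case. We improve both its hypothesis and its conclusion.

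A \emph{quadrilateral} $Q\subset X$ is an embedded copy of $[0,1]^2$ with its four sides marked. Let $s(Q)$ be the distance between the left and right sides, and $s^*(Q)$ the distance between bottom and top. The \emph{quadrilateral area} of an open set $O\subset X$ is
$$\A(O):=\sup\sum_i s(Q_i)\,s^*(Q_i),$$
where the supremum runs over finite families of disjoint quadrilaterals in $O\setminus\partial X$. It is \emph{locally finite} if each point has a neighbourhood $O$ with $\A(O)<\infty$.

\begin{thm}\label{thm:main}
For every metric surface $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ has locally finite quadrilateral area.
\item[(ii)] $X$ has a parametrization of class $N^{1,2}_{\rm loc}$.
\item[(iii)] $X$ has a weakly $\frac4\pi$-quasiconformal parametrization of class $N^{1,2}_{\rm loc}$.
\end{enumerate}
\end{thm}

By classical uniformization, $M$ can be taken complete, of constant curvature and with geodesic boundary. The distance functions to two adjacent sides of $Q$ form a $1$-Lipschitz map to $(\R^2,\|\cdot\|_\infty)$ whose image contains $[0,s(Q)]\times[0,s^*(Q)]$. Hence $\A\leq\frac4\pi\hm^2$, and Theorem~\ref{thm:main} contains the theorems of \cite{Mei22} and \cite{NR22} quoted above. Our proof does not use them. Condition (i) is strictly weaker than local finiteness of $\hm^2$. For instance, the graph of a continuous $W^{1,2}$-surjection $[0,1]^2\to[0,1]^3$, see \cite{HT08}, satisfies (ii) and has Hausdorff dimension at least $3$.

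We can also replace $\hm^2$ by any measure. A \emph{condenser} is a triple $\C=(E,F;G)$ of compact sets with $E,F\subset G$ disjoint, and $\MOD_\mu(\C)$ is the modulus of the curves in $G$ joining $E$ to $F$. The two pairs of opposite sides of a quadrilateral define two condensers, denoted $Q$ and $Q^*$.

\begin{thm}\label{thm:measure}
Let $\mu$ be a Radon measure on a metric surface $X$, and let $K>0$. Consider the following statements.
\begin{enumerate}
\item[(a)] $X$ has a weakly $K$-quasiconformal parametrization with respect to $\mu$.
\item[(b)] $\MOD_\mu(Q)\cdot\MOD_\mu(Q^*)\geq K^{-2}$ for all quadrilaterals $Q\subset X$.
\item[(c)] $s(Q)\,s^*(Q)\leq K\mu(Q)$ for all quadrilaterals $Q\subset X$.
\end{enumerate}
Then {\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)}, and {\rm(c)} implies {\rm(a)} with $\frac2{\sqrt3}K$ in place of $K$. The factor $\frac2{\sqrt3}$ is optimal, even if {\rm(b)} is assumed.
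\end{thm}

Statement (b) is the lower bound in Rajala's reciprocality condition. For locally finite $\hm^2$ it always holds \cite{RR19, EBPC22}. Uniformization with other measures was studied in \cite{RRR19}, under different assumptions and with a different notion of length.

The next theorem strengthens the conclusion of \cite{Mei22, NR22} at no cost in the hypotheses or in the constant. The reverse of \eqref{eq:wqc} cannot hold for all curve families in general, but it can always be achieved on a given condenser.

\begin{thm}\label{thm:reverse}
Let $X$ be a metric surface of locally finite Hausdorff $2$-measure and $\C$ a condenser in $X$. Then $X$ has a weakly $\frac4\pi$-quasiconformal parametrization $u$ with
$$\frac\pi4\MOD(u^{-1}\C)\leq\MOD(\C)\leq\frac\pi2\MOD(u^{-1}\C).$$
\end{thm}

The pair $(\frac4\pi,\frac\pi2)$ is optimal. It is the pair found by Romney \cite{Rom19} for planes that admit a quasiconformal homeomorphism to a Euclidean domain.

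A surface of locally finite $\hm^2$-measure is \emph{reciprocal} if the products $\MOD(Q)\cdot\MOD(Q^*)$ are bounded above. By \cite[Theorem~1.8]{NR22} this agrees with the definition in \cite{Raj17}.

\begin{cor}\label{cor:appl}
Let $X$ be a metric surface of locally finite Hausdorff $2$-measure.
\begin{enumerate}
\item[(i)] A point $x\in X$ has a non-degenerate fibre under some weakly quasiconformal parametrization if and only if, for some $r_0>0$, the modulus of the curves joining $\overline B(x,r)$ to $X\setminus B(x,r_0)$ does not tend to $0$ as $r\to0$.
\item[(ii)] Let $\partial X=\emptyset$. Then $X$ is reciprocal if and only if any two weakly quasiconformal parametrizations $u,u'$ of $X$ satisfy $u'=u\circ\phi$ for some quasiconformal homeomorphism $\phi$.
\end{enumerate}
\end{cor}

Part (i) solves a problem posed in \cite[Section~6]{Nta25}. Theorem~\ref{thm:reverse} and part (ii) are metric counterparts of the classical slit mappings and of the description of removable sets by Ahlfors and Beurling \cite{AB50}; compare \cite{IR22}.

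\subsection{Proof of main theorems}\label{sec:outline}
We embed $X$ isometrically in $\ell^\infty$. By a \emph{Sobolev map} we mean a continuous map $w=(w^i)\colon M\to\ell^\infty$ of class $N^{1,2}_{\rm loc}$. At almost every point, $N_w:=\sup_i|dw^i|$ is a seminorm on the tangent plane. Let $R_w$ be the set where it is a norm, and let $B_w$ be its unit ball. We use the following measures on $M$:
$$\en(w):=\sup_i|\nabla w^i|^2\vol,\qquad \jac(w):=\sup_{i,j}|dw^i\wedge dw^j|,\qquad \ar(w):=\frac{\pi}{|B_w|}\vol.$$
The last two vanish off $R_w$. A Sobolev parametrization $u$ satisfies \eqref{eq:wqc} as soon as
\begin{equation}\label{eq:energy}
u_*\en(u)\leq K\mu,
\end{equation}
see Section~\ref{sec:sobolev}.

Lower bounds for modulus will come from flows. A \emph{flow} in a condenser $(E,F;G)$ of $M$ is a square integrable $1$-form $\omega$ vanishing off $G$ for which there are probability measures $\sigma^-$ on $E$ and $\sigma^+$ on $F$ with
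\begin{equation}\label{eq:flow}
\int_M d\chi\wedge\omega=\int\chi\,d\sigma^+-\int\chi\,d\sigma^-
\end{equation}
for all smooth $\chi$, and hence for all continuous $\chi\in W^{1,2}_{\rm loc}(M)$. If $M$ is not orientable, $\omega$ is twisted by the orientation bundle. We put
$$\ma(w,\omega):=\sup_i|dw^i\wedge\omega|.$$

The first step produces a parametrization with no control on its distortion.

\begin{thm}\label{thm:existence}
A metric surface $X$ of locally finite quadrilateral area has a Sobolev parametrization $v$. Suppose in addition that $\hm^2$ is locally finite and that $\C$ is a condenser with $\MOD(\C)>0$. Then $v$ can be chosen together with a flow $\omega$ in $v^{-1}\C$ and a Borel function $b\geq0$ on $X$ such that
$$v_*\ma(v,\omega)\leq b\,\hm^2\qquad\text{and}\qquad\int_X b^2\,d\hm^2\leq\frac1{\MOD(\C)}.$$
\end{thm}

The second step bounds the area of any such map.

\begin{thm}\label{thm:area}
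Let $v\colon M\to X$ be a Sobolev parametrization.
\begin{enumerate}
\item[(i)] We have $v_*\jac(v)(O)\leq\A(O)$ for all open $O\subset X$, and $v_*\ar(v)\leq\hm^2$.
\item[(ii)] If a measure $\lambda\ll\vol$ satisfies $v_*\lambda\leq b\,\hm^2$ for a Borel function $b\colon X\to[0,\infty)$, then $\lambda\leq(b\circ v)\,\ar(v)$.
\end{enumerate}
\end{thm}

The third step turns area into energy.

\begin{thm}\label{thm:improve}
Let $v$ be a Sobolev parametrization of $X$ and $h$ a measurable Riemannian metric on $R_v$ with $N_v^2\leq h\leq2N_v^2$. Then $X$ has a Sobolev parametrization $u$ with $u_*\en(u)\leq v_*\vol_h$. If $\omega$ is a flow in $v^{-1}\C$ and $\ma(v,\omega)$ vanishes off $R_v$, then $u$ can be chosen together with a flow $\omega'$ in $u^{-1}\C$ such that
$$\|\omega'\|_2^2\leq\int_{R_v}|\omega|_h^2\,d\vol_h,$$
provided the right-hand side is finite.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
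The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are Proposition~\ref{prop:necessity}. If (c) holds, then $\A\leq K\mu$ on open sets. Theorem~\ref{thm:existence} gives a Sobolev parametrization $v$, and $v_*\jac(v)\leq K\mu$ by Theorem~\ref{thm:area} and outer regularity. Choose $h$ by Lemma~\ref{lem:ellipse}(i), so that $\vol_h\leq\frac2{\sqrt3}\jac(v)$. Theorem~\ref{thm:improve} yields \eqref{eq:energy} with constant $\frac2{\sqrt3}K$. Optimality is shown in Section~\ref{sec:applications}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i) and take $v$ from Theorem~\ref{thm:existence}. Choose $h$ by Lemma~\ref{lem:ellipse}(ii), so that $\vol_h\leq\frac4\pi\ar(v)$. Theorems~\ref{thm:area} and~\ref{thm:improve} give a Sobolev parametrization $u$ with
\begin{equation}\label{eq:4pi}
u_*\en(u)\leq\tfrac4\pi\hm^2.
\end{equation}
This proves (iii), which implies (ii). Finally, a Sobolev parametrization $u$ is weakly $1$-quasiconformal with respect to the Radon measure $\mu=u_*\en(u)$. Thus $\A\leq\mu$ by Proposition~\ref{prop:necessity}, and (ii) implies (i).
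\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reverse}]
The first inequality follows from \eqref{eq:wqc}, and we may assume $\MOD(\C)>0$. Take $v,\omega,b$ from Theorem~\ref{thm:existence}. By Theorem~\ref{thm:area}(ii) we have $\ma(v,\omega)\leq(b\circ v)\ar(v)$. In particular, $\ma(v,\omega)$ vanishes off $R_v$.

Choose $h$ by Lemma~\ref{lem:ellipse}(ii), and let $L$ and $|B_v|$ be the circumradius and the area of $B_v$ with respect to $h$. The density of $\ma(v,\omega)$ with respect to $\vol_h$ is the value of $N_v$ on a vector of $h$-length $|\omega|_h$. Hence $|\omega|_h/L\leq(b\circ v)\,\pi/|B_v|$. Since $2L^2\leq|B_v|$, we get
$$\int_{R_v}|\omega|_h^2\,d\vol_h\leq\frac\pi2\int(b\circ v)^2\,d\ar(v)\leq\frac\pi2\int_Xb^2\,d\hm^2\leq\frac{\pi}{2\MOD(\C)}.$$
Theorem~\ref{thm:improve} gives $u$ satisfying \eqref{eq:4pi} and a flow $\omega'$ in $u^{-1}\C$ with $\|\omega'\|_2^2\leq\pi/(2\MOD(\C))$. Lemma~\ref{lem:flow} completes the proof.
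\end{proof}

The scheme of approximating, uniformizing and passing to a limit is the one of \cite{NR21, NR22}. It goes back to Morrey's representation theorem for discs of finite Lebesgue area, which Silverman \cite{Sil57} extended to metric spaces. Silverman \cite{Sil56} also related Lebesgue area to distances between opposite sides of quadrilaterals, building on Besicovitch \cite{Bes52}, Cesari and Federer. For discs, the equivalence of (i) and (ii) in Theorem~\ref{thm:main} is close to that theory, although we do not rely on it. We replace the geodesic triangulations of \cite{NR22} by repeated cuts along short curves, a use of Besicovitch's inequality familiar from isoperimetric problems, see e.g.\ \cite{Pap09}. This allows us to build prescribed curves into the approximation.

Section~\ref{sec:prelims} collects the tools we need. The approximations are constructed in Section~\ref{sec:approx}, and Theorem~\ref{thm:existence} is proved in Section~\ref{sec:limits}. Section~\ref{sec:area} contains the proofs of Theorems~\ref{thm:area} and~\ref{thm:improve}. In Section~\ref{sec:applications} we prove Corollary~\ref{cor:appl} and the optimality of the constants.

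\section{Preliminaries}\label{sec:prelims}

\subsection{Basic definitions and notations}
We write $\ell(\gamma)$ for the length of a curve and $D$ for the open unit disc. A \emph{Jordan region} $J$ is an embedded copy of $\overline D$. The images of $D$ and $\partial D$ are denoted $J^\circ$ and $\partial J$. A \emph{cross-cut} of $J$ is an arc in $J$ that meets $\partial J$ exactly in its two endpoints. Conformal and quasiconformal maps may reverse orientation.

The closed $\delta$-neighbourhood of a set $E$ is $E^\delta$. For a condenser $\C=(E,F;G)$ and small $\delta$, the triple $\C^\delta:=(E^\delta,F^\delta;G^\delta)$ is again a condenser. Weak convergence of measures is tested against continuous functions of compact support. These are uniformly continuous. Therefore a weak limit of push-forwards $(\psi_k)_*\lambda_k$ on $X$ is unchanged if the maps $\psi_k$ are perturbed by amounts tending uniformly to zero.

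A non-empty compact subset of a surface is \emph{cell-like} if it is contractible in each of its neighbourhoods. The fibres of a parametrization are decreasing intersections of Jordan regions, so they are cell-like. The converse is the two-dimensional case of \cite[Theorem~A]{Sie72}.

\begin{thm}\label{thm:cell-like}
Let $u\colon M\to X$ be a proper continuous map between surfaces with $u(\partial M)\subset\partial X$. If all fibres of $u$ and of $u|_{\partial M}\colon\partial M\to\partial X$ are cell-like, then $u$ is a uniform limit of homeomorphisms.
\end{thm}

\subsection{Conformal modulus}
A Borel function $\rho\geq0$ is \emph{admissible} for a curve family $\Gamma$ if $\int_\gamma\rho\geq1$ for all locally rectifiable $\gamma\in\Gamma$. The modulus $\MOD_\mu(\Gamma)$ is the infimum of $\int\rho^2d\mu$ over admissible $\rho$. If $\mu$ is Radon, condensers have finite modulus. The following lemma is standard, compare \cite{Kei03}.

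\begin{lem}\label{lem:usc}
Let $\mu$ be a Radon measure on a metric surface, $\C$ a condenser and $m>\MOD_\mu(\C)$. Then for some $\delta>0$ there is a continuous function $\rho$, admissible for $\C^\delta$, with $\int\rho^2d\mu<m$.
\end{lem}

\begin{proof}
Let $\C=(E,F;G)$ and let $V$ be a compact neighbourhood of $G$. The Vitali--Carath\'eodory theorem gives a lower semicontinuous $\rho_\infty\geq c>0$ on $V$ with $\int_V\rho_\infty^2d\mu<m$ and $\int_\gamma\rho_\infty>1$ for all rectifiable curves $\gamma$ of $\C$. Choose continuous functions $\rho_k\geq c$ increasing to $\rho_\infty$.

Suppose that for all large $k$ some curve $\gamma_k$ of $\C^{1/k}$ has $\int_{\gamma_k}\rho_k<1$. These curves have length at most $1/c$, so they subconverge to a curve $\gamma$ of $\C$. Then $\int_\gamma\rho_j\leq1$ for all $j$, which contradicts monotone convergence. So $\rho_k$ is admissible for $\C^{1/k}$ for arbitrarily large $k$, and it remains to multiply it by a cut-off function.
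\end{proof}

\begin{prop}\label{prop:necessity}
In Theorem~\ref{thm:measure} we have {\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)}.
\end{prop}

\begin{proof}
Let $u$ be as in (a), and let homeomorphisms $\psi_k$ converge uniformly to $u$. The two moduli of the quadrilateral $\psi_k^{-1}Q\subset M$ have product $1$. As $u$ is proper, the three sets forming $\psi_k^{-1}Q$ eventually lie in those forming $(u^{-1}Q)^\delta$, for each $\delta>0$. By Lemma~\ref{lem:usc},
$$\limsup_k\MOD(\psi_k^{-1}Q)\leq\MOD(u^{-1}Q)\leq K\MOD_\mu(Q).$$
The same holds for $Q^*$, and (b) follows. Testing with functions constant on $Q$ gives $\MOD_\mu(Q)\leq\mu(Q)/s(Q)^2$ and $\MOD_\mu(Q^*)\leq\mu(Q)/s^*(Q)^2$. Thus (b) implies (c).
\end{proof}

\begin{lem}\label{lem:flow}
If $\omega$ is a flow in a condenser $\C=(E,F;G)$ of $M$, then $\MOD(\C)\geq\|\omega\|_2^{-2}$.
\end{lem}

\begin{proof}
Let $m>\MOD(\C)$, take $\rho,\delta$ from Lemma~\ref{lem:usc}, and put $\rho':=\rho+2\delta^{-2}\dist(\cdot,G)$. Every curve from $E$ to $F$ has $\rho'$-length at least $1$, whether or not it leaves $G^\delta$. Let $\chi$ be the minimum of $1$ and the $\rho'$-distance from $E$. Then $\chi$ is locally Lipschitz, $\chi|_E=0$, $\chi|_F=1$, and $|\nabla\chi|\leq\rho$ almost everywhere on $G$. Hence $1=\int d\chi\wedge\omega\leq\sqrt m\,\|\omega\|_2$.
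\end{proof}

We also need a simple form of the duality between modulus and measures on curves, compare \cite{ADS15}.

\begin{lem}\label{lem:dual}
Let $\hm^2$ be locally finite on $X$ and $m:=\MOD(\C)>0$. There are finite convex combinations $\beta_k$ of measures $\hm^1|_\gamma$, where the $\gamma$ are rectifiable arcs of $\C$, which converge weakly to a measure $\beta\leq b\,\hm^2$ with $\int b^2d\hm^2\leq1/m$.
\end{lem}

\begin{proof}
Let $\C=(E,F;G)$. Let $\mathcal P\subset C(G)^*$ be the convex set of measures that dominate some such convex combination. Let $\mathcal B$ be the convex, weak$^*$ compact set of measures $b\,\hm^2|_G$ with $b\geq0$ and $\|b\|_2^2\leq1/m$.

Suppose that the closure of $\mathcal P$ misses $\mathcal B$. By the Hahn--Banach theorem there are $\rho\in C(G)$ and $t$ with $\inf_{\mathcal P}\int\rho\geq t>\sup_{\mathcal B}\int\rho$. Since $\mathcal P$ is stable under adding positive measures, $\rho\geq0$. So $t>\|\rho\|_2/\sqrt m$. Every rectifiable curve of $\C$ contains an arc of $\C$, so $\rho/t$ is admissible. This gives $\MOD(\C)<m$, a contradiction.

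The weak topology on positive measures on $G$ is metrizable. Hence a sequence in $\mathcal P$ converges to an element of $\mathcal B$, and a subsequence of the convex combinations it dominates is as required.
\end{proof}

\subsection{Metric space valued Sobolev maps}\label{sec:sobolev}
We refer to \cite{HKST15} for the following facts. A continuous map $w\colon M\to\ell^\infty$ is in $N^{1,2}_{\rm loc}$ if and only if all $w^i$ are in $W^{1,2}_{\rm loc}(M)$ and $\rho_w:=\sup_i|\nabla w^i|$ is in $L^2_{\rm loc}(M)$. Here local conditions are also imposed at points of $\partial M$. The function $\rho_w$ is the minimal weak upper gradient. Along almost every curve $\gamma$ the map $w$ is locally absolutely continuous, and $\int_{w\circ\gamma}\rho\leq\int_\gamma(\rho\circ w)\rho_w$ for all Borel $\rho\geq0$. This shows that \eqref{eq:energy} implies \eqref{eq:wqc}.

Up to a null set, $M$ is a countable union of compact sets on which $w$ is Lipschitz, and $N_w$ is almost everywhere the approximate metric derivative of $w$. For Borel subsets $B$ of this union the area formula reads
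\begin{equation}\label{eq:areaformula}
\ar(w)(B)=\int\#(B\cap w^{-1}(x))\,d\hm^2(x);
\end{equation}
see \cite{Kir94} and \cite[Sections~3 and~4]{LW17}.

\subsection{Ellipses and conformal structures}

\begin{lem}\label{lem:ellipse}
Let $N=\sup_i|\alpha_i|$ be a norm on $\R^2$, with linear forms $\alpha_i$ and unit ball $B$. For each of the following properties there is an inner product $h$ with $N^2\leq h\leq2N^2$, depending measurably on $N$, that has it.
\begin{enumerate}
\item[(i)] $\vol_h\leq\frac2{\sqrt3}\sup_{i,j}|\alpha_i\wedge\alpha_j|$.
\item[(ii)] The circumradius $L$ and the area of $B$ with respect to $h$ satisfy $2L^2\leq|B|\leq4$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (ii) is \cite[Lemmas~2.1 and~2.2]{Rom19}: take the unique inscribed ellipse realizing the Banach--Mazur distance as the unit disc of $h$.

For (i) take John's ellipse. By John's theorem \cite{Bal97}, the Euclidean form is a positive combination of squares of unit covectors $(\cos\theta_k,\sin\theta_k)$ lying in the closed convex hull of the $\pm\alpha_i$. Thus $0$ is in the convex hull of the points $e^{2i\theta_k}$. Two of these points are then at angular distance at least $\frac{2\pi}3$, and the corresponding covectors have wedge product at least $\frac{\sqrt3}2$ in absolute value.
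\end{proof}

If $N$ is a degenerate seminorm, (i) holds with the degenerate form $h=N^2$.

The next lemma is a variant of Morrey's $\varepsilon$-conformality lemma \cite{FW20}, in which the flow is treated as one more coordinate. A similar passage from wedge products to energies is used to retain auxiliary functions in the proof of Koebe's conjecture \cite{OAI26}. In all that follows, statements about flows are to be omitted if no flow is given.

\begin{lem}\label{lem:structure}
Let $w$ be a Sobolev map and $\omega$ a flow on $M$. Let $h$ be a measurable Riemannian metric of bounded eccentricity on a measurable set $T\subset M$, and let $\varepsilon>0$. Then there is a conformal structure on $M$, locally quasiconformally equivalent to the given one and equal to that of $h$ on $T$, with the following property. On $M\setminus T$, the new measures $\en(w)$ and $|\omega|^2\vol$ are both at most
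$$2\,\jac(w)+2\,\ma(w,\omega)+\tau,$$
where $\tau$ is a measure of total mass at most $\varepsilon$.
\end{lem}

Such a change of structure preserves Sobolev maps, flows and the measures $\jac$ and $\ma$.

\begin{proof}
Let $g_0$ be the metric of $M$. Apply Lemma~\ref{lem:ellipse}(i) to the seminorms $\max\{N_w,|\omega(\cdot)|\}$ to get forms $h'$. Then $\vol_{h'}\leq2\jac(w)+2\ma(w,\omega)$, and $\trace h'$ is locally integrable. For a continuous function $\eta\colon M\to(0,1]$ put $g:=h$ on $T$ and $g:=h'+\eta\,(1+\trace h')g_0$ elsewhere. Off $T$, the forms $dw^i$ and $\omega$ have $g$-norm at most $1$, and
$$\vol_g\leq\vol_{h'}+2\sqrt\eta\,(1+\trace h')\vol_{g_0}.$$
Choose $\eta$ so that the last term has mass at most $\varepsilon$. The eccentricity of $g$ is locally bounded. The measurable Riemann mapping theorem, with reflection at $\partial M$, therefore provides a conformal atlas for $g$.
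\end{proof}

\section{Approximations of bounded area}\label{sec:approx}

Throughout this section $X$ has locally finite quadrilateral area. We first produce rectifiable curves. Let $l(Q)$ be the infimal length of a curve in $Q$ from the left to the right side, and $l^*(Q)$ that of a curve from bottom to top.

\begin{lem}\label{lem:besicovitch}
Every quadrilateral satisfies $l(Q)\,l^*(Q)\leq\A(Q^\circ)$.
\end{lem}

\begin{proof}
Let $L<l(Q)$. We claim that there are non-overlapping quadrilaterals $Q_j\subset Q$, whose bottoms and tops lie in those of $Q$, with $\sum_js(Q_j)>L$.

For small $\varepsilon>0$ let $f(x)$ be the infimum of $\sum d(x_{i-1},x_i)$ over finite chains in $Q$ from the left side to $x$ with steps at most $\varepsilon$. Then $|f(x)-f(y)|\leq d(x,y)$ whenever $d(x,y)\leq\varepsilon$. Let $L_\varepsilon$ be the minimum of $f$ on the right side. As $\varepsilon\to0$, chains of bounded length subconverge to curves in $Q$. Hence $\liminf L_\varepsilon\geq l(Q)$.

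Identify $Q$ with $[0,1]^2$ and approximate $f$ within $\varepsilon^2$ by a smooth function. For each integer $1\leq j\leq L_\varepsilon/\varepsilon-1$ choose a generic level of this function within $\varepsilon^2$ of $j\varepsilon$. It separates the left side from the right, so it contains a cross-cut from bottom to top. Any two of these cross-cuts are at distance at least $\varepsilon-4\varepsilon^2$. The quadrilaterals $Q_j$ between neighbouring cross-cuts thus satisfy $\sum_js(Q_j)\geq(L_\varepsilon-3\varepsilon)(1-4\varepsilon)$. This proves the claim.

Now let $L^*<l^*(Q)$. As $l^*(Q_j)\geq l^*(Q)$, the claim applied to $Q_j$ in the other direction gives quadrilaterals $Q_{jk}$ with $\sum_ks^*(Q_{jk})>L^*$ and $s(Q_{jk})\geq s(Q_j)$. So $\sum s(Q_{jk})s^*(Q_{jk})>LL^*$. Shrinking each $Q_{jk}$ slightly into its interior shows $\A(Q^\circ)>LL^*$.
\end{proof}

\begin{lem}\label{lem:reroute}
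Let $\G\subset X$ be a locally finite graph with rectifiable edges, $\gamma$ a rectifiable arc with endpoints on $\G$, and $\varepsilon>0$. Then there is an arc $\gamma'\subset\gamma\cup\G$ with the same endpoints such that $\gamma'\cap\G$ has finitely many components and $\hm^1(\gamma'\setminus\gamma)<\varepsilon$.
\end{lem}

\begin{proof}
After subdividing $\G$, we can cover the compact set $\gamma\cap\G$ by disjoint finite connected subgraphs $T_1,\dots,T_n$ with $\hm^1(\bigcup T_i\setminus\gamma)<\varepsilon$. Follow $\gamma$. On meeting some $T_i$, go along an arc of $T_i$ to the last point of $\gamma$ in $T_i$, and continue along $\gamma$. Each $T_i$ is used at most once, and the resulting arc is as required.
\end{proof}

\begin{lem}\label{lem:cut}
Let $J\subset X$ be a Jordan region with rectifiable boundary, and let $\varepsilon>0$. Finitely many successive rectifiable cross-cuts divide $J$ into Jordan regions $J_i$ with
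$$\sum_i\ell(\partial J_i)^2\leq400\,\A(J^\circ)+\varepsilon.$$
\end{lem}

\begin{proof}
Put $L:=\ell(\partial J)$ and call $J$ \emph{good} if $L^2\leq400\,\A(J^\circ)$. Suppose $J$ is not good, and view it as a quadrilateral with sides of length $L/4$. By Lemma~\ref{lem:besicovitch}, an arc $\gamma\subset J$ of length less than $L/20$ joins two opposite sides. By Lemma~\ref{lem:reroute} we may assume that $\gamma$ consists of finitely many cross-cuts and subarcs of $\partial J$. It divides $J$ into Jordan regions $J_i$ with $\sum\ell(\partial J_i)\leq1.1\,L$.

The endpoints of $\gamma$ divide $\partial J$ into two arcs $\alpha_1,\alpha_2$ of length at most $3L/4$. Since $\gamma$ separates $\alpha_1\setminus\gamma$ from $\alpha_2\setminus\gamma$ in $J$, each $\partial J_i$ lies in $\gamma\cup\alpha_1$ or in $\gamma\cup\alpha_2$. Thus $\ell(\partial J_i)\leq0.8\,L$, and $\sum\ell(\partial J_i)^2\leq0.88\,L^2$.

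Repeat this with all pieces that are not good. After $n$ rounds, such pieces contribute at most $0.88^nL^2$ to the sum. The good pieces contribute at most $400\,\A(J^\circ)$, because $\A$ is superadditive on disjoint open sets.
\end{proof}

In a \emph{cell decomposition} we require the family of cells to be locally finite and each cell to be a Jordan region.

\begin{lem}\label{lem:cells}
For each $\delta>0$ there is a cell decomposition of $X$ such that every edge not contained in $\partial X$ is rectifiable, and every cell $J$ has diameter less than $\delta$, satisfies $\A(J^\circ)<\infty$, and meets $\partial X$ in an arc or not at all.
\end{lem}

\begin{proof}
Start with the decomposition dual to a triangulation, so fine that each cell lies in an open set of diameter less than $\delta$ and finite quadrilateral area. Each interior edge has at most one endpoint on $\partial X$, and no two interior edges share such an endpoint.

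Around the interior vertices $p$ choose small disjoint coordinate discs in which the edges are radii. In each disc place four thin rectangles that cross at their ends and form a frame around $p$. By Lemma~\ref{lem:besicovitch}, each rectangle is traversed lengthwise by a rectifiable arc. The union of these four arcs is a locally connected continuum separating $p$ from the boundary of the disc. It therefore contains the boundary of a Jordan region $J_p$ with $p\in J_p^\circ$.

Shorten each interior edge slightly at its interior endpoints, and thicken the shortened edges to disjoint thin quadrilaterals whose short sides lie in the sets $J_p^\circ$ or in $\partial X$. Lemma~\ref{lem:besicovitch} gives a rectifiable arc between the short sides of each. Keep the subarc from its last point in the first region $J_p$ to its next point in the second region, or in $\partial X$. These subarcs and the curves $\partial J_p$ divide $X$ into the regions $J_p$ and one Jordan region close to each original cell. If the discs are small and the quadrilaterals thin enough, the new cells lie in the open sets chosen at the start.
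\end{proof}

An \emph{approximating sequence} consists of Riemannian surfaces $M_k$, homeomorphisms $\psi_k\colon M_k\to X$ and Sobolev maps $w_k\colon M_k\to\ell^\infty$ with $\sup\|w_k-\psi_k\|_\infty\to0$. Flows $\omega_k$ on $M_k$ are \emph{adapted} to $\C$ if $\omega_k$ is a flow in $\psi_k^{-1}(\C^{\delta_k})$ for some $\delta_k\to0$.

\begin{prop}\label{prop:approx}
There is an approximating sequence for which the measures $(\psi_k)_*\jac(w_k)$ are locally uniformly bounded. In the situation of Lemma~\ref{lem:dual}, it can be chosen together with adapted flows $\omega_k$ such that $(\psi_k)_*\ma(w_k,\omega_k)$ converges weakly to a measure that is at most $\beta$.
\end{prop}

\begin{proof}
Fix a large $k$, put $\delta:=1/k$, and take the decomposition from Lemma~\ref{lem:cells}. Let $\G$ be the union of the edges not contained in $\partial X$.

\emph{Step 1: a collar.} Since $\partial X$ need not be rectifiable, we attach a collar $\partial X\times[0,1]$ along $\partial X\times\{0\}$. Call the resulting surface $M_k$, and let $r\colon M_k\to X$ collapse the collar. By Theorem~\ref{thm:cell-like} there is a homeomorphism $\psi_k$ within $\delta$ of $r$. Enlarge each cell that meets $\partial X$ in an arc $\alpha$ by $\alpha\times[0,1]$, and call it \emph{outer}. The remaining cells are \emph{inner}. The edges of this decomposition of $M_k$ are those of $\G$, radial segments of the collar, and arcs of $\partial M_k$.

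\emph{Step 2: refinement.} Let $\C=(E,F;G)$ and $\beta_k=\sum_{j=1}^nc_j\hm^1|_{\gamma_j}$. We add the arcs $\gamma_j$ to $\G$ one at a time. Restrict $\gamma_j$ to the part between its first and last points on the current graph. These points lie in $E^\delta$ and $F^\delta$. Lemma~\ref{lem:reroute} replaces this part by an arc $\gamma_j'$ with $\hm^1(\gamma_j'\setminus\gamma_j)<\delta$, so that $\gamma_j'\subset G^\delta$. Adding $\gamma_j'$ to the graph amounts to making finitely many cross-cuts.

A cross-cut of an outer cell lies in $X$, so it misses the connected set $\alpha\times(0,1]$. We call the piece containing this set outer, and the other piece inner. Thus inner cells still lie in $X$ and are bounded by edges of $\G$.

Now subdivide all inner cells by Lemma~\ref{lem:cut}, with errors summing to at most $1$, and add the cuts to $\G$. Let $O$ be open and $V\subset O$ compact. For large $k$ the resulting inner cells $J$ satisfy
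\begin{equation}\label{eq:perimeters}
\sum_{J\cap V\neq\emptyset}\ell(\partial J)^2\leq400\,\A(O)+1.
\end{equation}

\emph{Step 3: the map.} Give $M_k$ a smooth structure and a Riemannian metric in which the cells are biLipschitz polygons. Thicken $\G$ to a union of polygonal discs, one for each vertex, and bands $[0,1]^2$, one for each edge. Take them so thin that $r$ maps each into the $\delta$-neighbourhood of its vertex or edge.

On the disc of a vertex, and on a radial edge starting there, let $w_k$ be constant and equal to that vertex. On the band of an edge with constant speed parametrization $e\colon[0,1]\to X$, put $w_k(s,t):=e(s)$. What remains of each cell is a biLipschitz copy of $\overline D$.

For an outer cell, $w_k$ is already defined on one boundary arc of this disc. We extend it by composing with a Lipschitz retraction onto that arc. For an inner cell $J$, the boundary values form a Lipschitz loop $c$ of length $\ell(\partial J)$. We pick $x_J\in\partial J$ and put
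$$w_k(tz):=x_J+t\,(c(z)-x_J),\qquad z\in S^1,\ t\in[0,1].$$
Here $|dw_k^i\wedge dw_k^j|\leq2t\,\ell(\partial J)\,|c'(z)|\,dt\,dz$, where $|c'|$ is the speed of $c$. So this disc has $\jac(w_k)$-measure at most $\ell(\partial J)^2$. On all other pieces $\jac(w_k)=0$.

The map $w_k$ is locally Lipschitz and $\|w_k-\psi_k\|_\infty\leq C\delta$ for an absolute constant $C$. The first assertion follows from \eqref{eq:perimeters}.

\emph{Step 4: the flow.} Each $\gamma_j'$ is a simple edge path in $\G$. Choose a biLipschitz embedding $S_j\colon[0,1]^2\to M_k$ running through its discs and bands, from the first disc to the last, such that each curve $S_j(\cdot,t)$ crosses each band once along a horizontal line. Let $\eta_j$ be the push-forward of the form $dt$ under $S_j$, extended by zero. With the appropriate sign,
$$\int d\chi\wedge\eta_j=\int_0^1\big(\chi(S_j(1,t))-\chi(S_j(0,t))\big)\,dt.$$
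Hence the forms $\omega_k:=\sum_jc_j\eta_j$ are flows adapted to $\C$. By the definition of $w_k$ on discs and bands, $(w_k)_*\ma(w_k,\eta_j)\leq\hm^1|_{\gamma_j'}$. As $\ma$ is subadditive in the form, $(w_k)_*\ma(w_k,\omega_k)$ is at most $\beta_k$ plus a measure of mass at most $\delta$. The second assertion follows after passing to a subsequence.
\end{proof}

\section{Existence of Sobolev parametrizations}\label{sec:limits}

We construct the limit surface chart by chart, which treats all topological types at once.

\begin{prop}\label{prop:compact}
Let $(M_k,\psi_k,w_k)$ be an approximating sequence such that $(\psi_k)_*\en(w_k)$ converges weakly to a Radon measure $\nu$. Then $X$ has a Sobolev parametrization $v\colon M\to X$ with $v_*\en(v)\leq\nu$.

Suppose also that $\omega_k$ are flows adapted to $\C$, that $\|\omega_k\|_2$ is bounded, and that $(\psi_k)_*\ma(w_k,\omega_k)$ converges weakly to $\beta'$. Then $v$ can be chosen together with a flow $\omega$ in $v^{-1}\C$ such that
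$$\|\omega\|_2\leq\limsup_k\|\omega_k\|_2\qquad\text{and}\qquad v_*\ma(v,\omega)\leq\beta'.$$
\end{prop}

\begin{proof}
We pass to diagonal subsequences without further mention. Take a countable, locally finite cover of $X$ by open coordinate discs and half-discs $O_\alpha$, whose closures $J_\alpha$ are closed coordinate discs and half-discs. Mark three points of $J_\alpha\setminus O_\alpha$ and three points of $\partial D$. By the theorems of Riemann and Carath\'eodory there are homeomorphisms $\phi_{\alpha,k}\colon\overline D\to\psi_k^{-1}(J_\alpha)$, conformal in $D$, such that $v_{\alpha,k}:=\psi_k\circ\phi_{\alpha,k}$ matches the marked points.

\emph{Step 1: equicontinuity.} Fix $\alpha$ and $\varepsilon>0$. There is $\eta>0$ such that every cross-cut of $J_\alpha$, and every Jordan curve in $J_\alpha^\circ$, of diameter less than $\eta$ cuts off a Jordan region of diameter less than $\varepsilon$ containing at most one marked point.

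The maps $w_k\circ\phi_{\alpha,k}$ have bounded energy on $D$. By the Courant--Lebesgue lemma, for $z\in\overline D$ and small $\delta$ there is $t\in(\delta,\sqrt\delta)$, $t\neq1-|z|$, such that the image of $\overline D\cap\partial B(z,t)$ has diameter at most $C/\sqrt{\log(1/\delta)}$. For small $\delta$ and large $k$, its image under $v_{\alpha,k}$ thus has diameter less than $\eta$. The small region cut off is $v_{\alpha,k}(\overline D\cap\overline B(z,t))$, since the other side contains at least two marked points.

So $v_{\alpha,k}$ converges uniformly to a map $v_\alpha\colon\overline D\to J_\alpha$. The coordinates of $w_k\circ\phi_{\alpha,k}$ converge to those of $v_\alpha$ uniformly and weakly in $W^{1,2}(D)$.

\emph{Step 2: gluing.} The set $U_\alpha:=v_\alpha^{-1}(O_\alpha)$ is relatively open in $\overline D$. Near any compact subset of it, $\phi_{\alpha,k}$ is a conformal chart of $M_k$ for large $k$, taking points of $\partial D$ to $\partial M_k$.

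The transition maps $\phi_{\alpha',k}^{-1}\circ\phi_{\alpha,k}$ are eventually defined near each compact subset of $v_\alpha^{-1}(O_\alpha\cap O_{\alpha'})$. They extend across $\partial D$ by reflection and omit the three marked points. By Montel's theorem they converge locally smoothly to a map $\tau_{\alpha'\alpha}$ with $v_{\alpha'}\circ\tau_{\alpha'\alpha}=v_\alpha$. In particular, $\tau_{\alpha'\alpha}$ takes values in $v_{\alpha'}^{-1}(O_\alpha\cap O_{\alpha'})$, and the cocycle identities pass to the limit. So $\tau_{\alpha'\alpha}$ is conformal with inverse $\tau_{\alpha\alpha'}$.

Glue the sets $U_\alpha$ along these maps. We obtain a space $M$ with a conformal atlas and a proper surjection $v\colon M\to X$ with $v^{-1}(O_\alpha)=U_\alpha$. The space $M$ is Hausdorff, because two points with the same image lie in one chart. As $v_\alpha$ and $v_\alpha|_{\partial D}$ are uniform limits of homeomorphisms, the fibres of $v$ and of $v|_{\partial M}\colon\partial M\to\partial X$ are cell-like. Choose a Riemannian metric in the conformal class of $M$. By Theorem~\ref{thm:cell-like}, $v$ is a parametrization.

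For $0\leq\theta\in C_c(O_\alpha)$ and each $n$, weak lower semicontinuity gives
$$\int(\theta\circ v)\max_{i\leq n}|\nabla v^i|^2\,d\vol\leq\lim_k\int\theta\circ\psi_k\,d\en(w_k)=\int\theta\,d\nu.$$
Letting $n\to\infty$ and using a partition of unity, we see that $v$ is Sobolev and $v_*\en(v)\leq\nu$.

\emph{Step 3: the flow.} Let $\sigma_k^\pm$ be the measures belonging to $\omega_k$. Pulled back by $\phi_{\alpha,k}$, the forms $\omega_k$ converge weakly in $L^2(D)$, and the measures $\sigma_k^\pm$ converge weakly. Since the transition maps converge smoothly, the restrictions of the limits to the sets $U_\alpha$ define a form $\omega$ and measures $\sigma^\pm$ on $M$.

As the flows are adapted, $\sigma^-$, $\sigma^+$ and $\omega$ are supported in the three sets of $v^{-1}\C$. A partition of unity on $X$ shows that $\sigma^\pm$ are probability measures and that $\|\omega\|_2\leq\limsup\|\omega_k\|_2$. Identity \eqref{eq:flow} passes to the limit for $\chi\in C_c^\infty(U_\alpha)$, and so it holds for all $\chi$.

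Finally, work in the chart $U_\alpha$ and let $\xi\in C_c^\infty(U_\alpha)$. Identity \eqref{eq:flow} with $\chi=\xi w_k^i$ gives
$$\int\xi\,dw_k^i\wedge\omega_k=\int\xi w_k^i\,d(\sigma_k^+-\sigma_k^-)-\int w_k^i\,d\xi\wedge\omega_k.$$
As $w_k^i\to v^i$ uniformly, the right-hand side tends to $\int\xi\,dv^i\wedge\omega$. Thus the $\R^n$-valued measures $(dw_k^i\wedge\omega_k)_{i\leq n}$, whose masses are bounded, converge weakly to $(dv^i\wedge\omega)_{i\leq n}$. Total variation with respect to the maximum norm is lower semicontinuous. We conclude as in Step~2 that $v_*\ma(v,\omega)\leq\beta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Take the sequence from Proposition~\ref{prop:approx}, with $\beta$ and $b$ from Lemma~\ref{lem:dual} if a condenser is given. Change the conformal structure of $M_k$ by Lemma~\ref{lem:structure}, with $T=\emptyset$ and $\varepsilon=1$. The measures $(\psi_k)_*\en(w_k)$ are then locally uniformly bounded. The norms $\|\omega_k\|_2$ are bounded as well, because $\psi_k$ maps the support of $\omega_k$ into a fixed compact set. Now apply Proposition~\ref{prop:compact} to a subsequence.
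\end{proof}

\section{Area and optimal conformal structures}\label{sec:area}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Work in interior charts of $M$ and consider a pair of coordinates $f=(v^i,v^j)$. For almost every $z$, the rescalings $y\mapsto(f(z+ty)-f(z))/t$ converge to $Df(z)$ in $W^{1,2}_{\rm loc}(\R^2)$ as $t\to0$. Suppose that $Df(z)$ is invertible and let $0<\varepsilon<\frac12$. By Fubini's theorem and the one-dimensional Sobolev embedding, there are arbitrarily small $t$ such that
\begin{equation}\label{eq:parallelogram}
\|f(y)-f(z)-Df(z)(y-z)\|_\infty\leq\varepsilon t\qquad\text{for all }y\in\partial P,
\end{equation}
where $P:=z+Df(z)^{-1}[-t,t]^2$. The images under $v$ of opposite sides of $P$ are then at distance at least $2(1-\varepsilon)t$.

Let $O\subset X$ be open. For almost every $z\in R_v\cap v^{-1}(O)$, choose $i,j$ so that the density of $\jac(v)$ at $z$ is less than $(1+\varepsilon)|\det Df(z)|$. By the Lebesgue differentiation theorem, $\jac(v)(P)\leq(1+\varepsilon)4t^2$ for small $t$. The parallelograms at a given point have a fixed shape. So by Vitali's theorem, disjoint parallelograms $P_n\subset v^{-1}(O)$ of this kind, with parameters $t_n$, cover almost all of $R_v\cap v^{-1}(O)$.

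Take finitely many of them and a homeomorphism $\psi$ close enough to $v$. The quadrilaterals $\psi(P_n)$ are disjoint, lie in $O\setminus\partial X$, and have both side distances at least $2(1-2\varepsilon)t_n$. Therefore
$$v_*\jac(v)(O)\leq(1+\varepsilon)\sum_n4t_n^2\leq\frac{1+\varepsilon}{(1-2\varepsilon)^2}\,\A(O).$$
Letting $\varepsilon\to0$ gives the first inequality in (i).

By \eqref{eq:parallelogram}, the fibre through $z$ misses $\partial P$ for arbitrarily small $P$. Fibres are connected, so almost every $z\in R_v$ is the only point of its fibre. By \eqref{eq:areaformula} there is therefore a null set $Z\subset M$ such that $v_*(\ar(v)|_B)=\hm^2|_{v(B)}$ for all compact $B\subset M\setminus Z$. This gives $v_*\ar(v)\leq\hm^2$. In the situation of (ii) it also gives
$$\lambda(B)\leq v_*\lambda(v(B))\leq\int_{v(B)}b\,d\hm^2=\int_Bb\circ v\,d\ar(v),$$
and (ii) follows because $\lambda\ll\vol$.
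\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:improve}]
Let $T_k\subset R_v$ be the set where $h$ has eccentricity at most $k$. Let $M_k$ be $M$ with the structure given by Lemma~\ref{lem:structure} for $T=T_k$ and $\varepsilon=1/k$. Put $w_k:=v$ and $\omega_k:=\omega$, and let $\psi_k$ be homeomorphisms converging uniformly to $v$.

On $T_k$ we have $\en(w_k)\leq\vol_h$, since $N_v^2\leq h$, and the energy measure of $\omega_k$ is $|\omega|_h^2\vol_h$. The measure $\vol_h$ is locally finite, since $h\leq2N_v^2$. The measure $\jac(v)+\ma(v,\omega)$ is locally finite and concentrated on $R_v=\bigcup_kT_k$. By Lemma~\ref{lem:structure}, the energies of $w_k$ and $\omega_k$ on $V\setminus T_k$ therefore tend to zero for each compact $V\subset M$. The theorem follows by applying Proposition~\ref{prop:compact} to a subsequence.
\end{proof}

\section{Applications}\label{sec:applications}

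\begin{proof}[Proof of Corollary~\ref{cor:appl}(i)]
Suppose that $u^{-1}(x)$ is a non-degenerate continuum and $r_0$ is small. The curves joining it to $u^{-1}(X\setminus B(x,r_0))$ have positive modulus, and \eqref{eq:wqc} gives a lower bound independent of $r$.

Conversely, suppose that the moduli do not tend to $0$. Let $G\subset B(x,r_0)$ be a small compact neighbourhood of $x$, with topological boundary $F$. Passing to subcurves shows that $\MOD(\overline B(x,r),F;G)$ is bounded below. By Lemma~\ref{lem:usc}, the condenser $\C=(\{x\},F;G)$ has positive modulus. Theorem~\ref{thm:reverse} gives $u$ with $\MOD(u^{-1}\C)>0$. Hence $u^{-1}(x)$ is not a point.
\end{proof}

If $x\notin\partial X$, the preimage of a small open disc around $x$ is conformally equivalent to $D$. Restricting $u$ to it gives the map asked for in \cite{Nta25}.

\begin{proof}[Proof of Corollary~\ref{cor:appl}(ii)]
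Every weakly quasiconformal parametrization of a reciprocal surface without boundary is a quasiconformal homeomorphism, see \cite[Lemma~2.11]{MN23}. This proves one direction. Assume now the uniqueness property, and fix $u\colon M\to X$ satisfying \eqref{eq:4pi}.

We first show that $u$ is a homeomorphism. Suppose a fibre $S=u^{-1}(x)$ is non-degenerate. It lies in a conformal chart, where it is a non-separating planar continuum. Map its complement in the Riemann sphere conformally onto the complement of $S'$, where $S'$ is either a closed disc or a segment. Gluing by this map gives a surface $M'=(M\setminus S)\cup S'$. Let $u'$ equal $u$ on $M\setminus S$ and $x$ on $S'$. This is a parametrization by Theorem~\ref{thm:cell-like}. Its coordinates are continuous, constant on $S'$, and have finite energy near $S'$ in the complement of $S'$. By truncation they are Sobolev, with gradient zero on $S'$. So $u'$ satisfies \eqref{eq:4pi}. The two choices of $S'$ give fibres that are not homeomorphic, contradicting uniqueness.

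By Theorem~\ref{thm:area}(ii), every parametrization satisfying \eqref{eq:4pi} has $\en\leq\frac4\pi\ar$. So at almost every point its metric derivative is either zero or a norm whose unit ball $B$, of inradius $r$ and circumradius $L$, satisfies $2Lr\leq|B|\leq4r^2$. In the second case $L\leq2r$.

Next, $Z:=\{N_u=0\}$ is a null set. Otherwise, take a chart centred at a density point of $Z$ and put $A_n:=\{2^{-n-1}<|z|<2^{-n}\}$. Change the conformal structure on $Z\cap A_{2n}$ by dilatation $n$, for all large $n$. The structure is unchanged on the annuli $A_{2n+1}$, so the centre remains a puncture and the new structure extends across it. The measure $\en(u)$ is unchanged, and truncation shows that $u$ is still Sobolev. So $u$ is weakly quasiconformal for both structures. As $u$ is injective, uniqueness forces the identity to be quasiconformal between them. This is false.

Finally, let $\C$ be a condenser, and let $u'=u\circ\phi$ be the parametrization constructed for it in the proof of Theorem~\ref{thm:reverse}. Then $N_{u'}=N_u\circ d\phi$ almost everywhere, and both $N_u$ and $N_{u'}$ are norms with $L\leq2r$. Hence $\phi$ is $4$-quasiconformal, and $\MOD(\C)\leq2\pi\MOD(u^{-1}\C)$. For a quadrilateral $Q$, the preimage $u^{-1}Q$ is a quadrilateral in $M$. It follows that $\MOD(Q)\cdot\MOD(Q^*)\leq4\pi^2$.
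\end{proof}

It remains to show that the constants are optimal. We use that, if $\mu$ is a constant multiple of a locally finite $\hm^2$, then \eqref{eq:wqc} implies that $u$ is Sobolev and satisfies \eqref{eq:energy}; see \cite[Theorem~7.1]{NR21}.

\emph{The constants $\frac4\pi$ and $\frac\pi2$.} As in \cite[Example~2.2]{Raj17}, let $X=(\R^2,\|\cdot\|_\infty)$. Then $\hm^2$ is $\frac\pi4$ times Lebesgue measure. A weakly $K$-quasiconformal parametrization $u=(u^1,u^2)$ is a quasiconformal homeomorphism with $\max_i|\nabla u^i|^2\leq\frac\pi4K|\det Du|$. So $K\geq\frac4\pi$, and if equality holds then $u$ is conformal for the Euclidean structure. A square with sides parallel to the diagonals has modulus $\frac\pi2$ in $X$, while its preimage then has modulus $1$.

\emph{The constant $\frac2{\sqrt3}$.} Let $\alpha_1,\alpha_2,\alpha_3$ be unit covectors on $\R^2$ at mutual angles $\frac{2\pi}3$. Let $X$ be the torus $\R^2/\mathbb Z^2$ with the metric induced by the norm $\max_i|\alpha_i|$, and let $\mu$ be $\frac{\sqrt3}2$ times Lebesgue measure.

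Let $Q$ be a quadrilateral, $m>\MOD_\mu(Q)$ and $m^*>\MOD_\mu(Q^*)$. Construct $\rho,\chi$ for $Q$ and $\rho^*,\chi^*$ for $Q^*$ as in the proof of Lemma~\ref{lem:flow}. The map $(\chi,\chi^*)$ takes $Q$ onto $[0,1]^2$. Since $|\alpha_i\wedge\alpha_j|\leq\frac{\sqrt3}2$, we get
$$1\leq\int_Q|d\chi\wedge d\chi^*|\leq\int_Q\rho\rho^*\,d\mu\leq\sqrt{mm^*}.$$
So (b) in Theorem~\ref{thm:measure} holds with $K=1$. On the other hand, a weakly $K'$-quasiconformal parametrization $u$ with respect to $\mu$ has degree $\pm1$. Writing $|Du|$ for the Hilbert--Schmidt norm, we obtain
$$\frac{\sqrt3}2K'\geq\int\max_i|u^*\alpha_i|^2\geq\frac13\int\sum_i|u^*\alpha_i|^2=\frac12\int|Du|^2\geq\int|\det Du|\geq1.$$
Hence $K'\geq\frac2{\sqrt3}$.

\begin{thebibliography}{99}

\bibitem{AB50} L.~Ahlfors and A.~Beurling, \emph{Conformal invariants and function-theoretic null-sets}, Acta Math. 83 (1950).

\bibitem{ADS15} L.~Ambrosio, S.~Di Marino and G.~Savar\'e, \emph{On the duality between $p$-modulus and probability measures}, J. Eur. Math. Soc. 17 (2015).

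\bibitem{Bal97} K.~Ball, \emph{An elementary introduction to modern convex geometry}, in: Flavors of geometry, Cambridge Univ. Press, 1997.

\bibitem{Bes52} A.~S.~Besicovitch, \emph{On two problems of Loewner}, J. London Math. Soc. 27 (1952).

\bibitem{BK02} M.~Bonk and B.~Kleiner, \emph{Quasisymmetric parametrizations of two-dimensional metric spheres}, Invent. Math. 150 (2002).

\bibitem{EBPC22} S.~Eriksson-Bique and P.~Poggi-Corradini, \emph{On the sharp lower bound for duality of modulus}, Proc. Amer. Math. Soc. 150 (2022).

\bibitem{FW20} M.~Fitzi and S.~Wenger, \emph{Morrey's $\varepsilon$-conformality lemma in metric spaces}, Proc. Amer. Math. Soc. 148 (2020).

\bibitem{HT08} P.~Haj\l asz and J.~T.~Tyson, \emph{Sobolev Peano cubes}, Michigan Math. J. 56 (2008).

\bibitem{HKST15} J.~Heinonen, P.~Koskela, N.~Shanmugalingam and J.~T.~Tyson, \emph{Sobolev spaces on metric measure spaces}, Cambridge Univ. Press, 2015.

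\bibitem{IR22} T.~Ikonen and M.~Romney, \emph{Quasiconformal geometry and removable sets for conformal mappings}, J. Anal. Math. 148 (2022).

\bibitem{Kei03} S.~Keith, \emph{Modulus and the Poincar\'e inequality on metric measure spaces}, Math. Z. 245 (2003).

\bibitem{Kir94} B.~Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. 121 (1994).

\bibitem{LW17} A.~Lytchak and S.~Wenger, \emph{Area minimizing discs in metric spaces}, Arch. Ration. Mech. Anal. 223 (2017).

\bibitem{Mei22} D.~Meier, \emph{Quasiconformal uniformization of metric surfaces of higher topology}, arXiv:2208.11564.

\bibitem{MN23} D.~Meier and D.~Ntalampekos, \emph{Lipschitz-volume rigidity and Sobolev coarea inequality for metric surfaces}, arXiv:2305.07621.

\bibitem{MVW25} D.~Meier, N.~Vikman and S.~Wenger, \emph{Monotone Sobolev extensions in metric surfaces and applications to uniformization}, arXiv:2510.26458.

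\bibitem{MW21} D.~Meier and S.~Wenger, \emph{Quasiconformal almost parametrizations of metric surfaces}, arXiv:2106.01256.

\bibitem{Nta25} D.~Ntalampekos, \emph{Uniformization of metric surfaces: A survey}, arXiv:2505.02697.

\bibitem{NR21} D.~Ntalampekos and M.~Romney, \emph{Polyhedral approximation of metric surfaces and applications to uniformization}, Duke Math. J. 172 (2023); arXiv:2107.07422.

\bibitem{NR22} D.~Ntalampekos and M.~Romney, \emph{Polyhedral approximation and uniformization for non-length surfaces}, arXiv:2206.01128.

\bibitem{OAI26} OpenAI, \emph{Koebe's circle-domain conjecture}, preprint (2026), github.com/openai/math.

\bibitem{Pap09} P.~Papasoglu, \emph{Cheeger constants of surfaces and isoperimetric inequalities}, Trans. Amer. Math. Soc. 361 (2009).

\bibitem{Raj17} K.~Rajala, \emph{Uniformization of two-dimensional metric surfaces}, Invent. Math. 207 (2017).

\bibitem{RRR19} K.~Rajala, M.~Rasimus and M.~Romney, \emph{Uniformization with infinitesimally metric measures}, arXiv:1907.07124.

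\bibitem{RR19} K.~Rajala and M.~Romney, \emph{Reciprocal lower bound on modulus of curve families in metric surfaces}, Ann. Acad. Sci. Fenn. Math. 44 (2019).

\bibitem{Rom19} M.~Romney, \emph{Quasiconformal parametrization of metric surfaces with small dilatation}, Indiana Univ. Math. J. 68 (2019); arXiv:1703.05891.

\bibitem{Sie72} L.~C.~Siebenmann, \emph{Approximating cellular maps by homeomorphisms}, Topology 11 (1972).

\bibitem{Sil56} E.~Silverman, \emph{An intrinsic inequality for Lebesgue area}, Pacific J. Math. 6 (1956).

\bibitem{Sil57} E.~Silverman, \emph{Morrey's representation theorem for surfaces in metric spaces}, Pacific J. Math. 7 (1957).

\end{thebibliography}

\end{document}
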